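\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumitem}
\setenumerate[1]{label={\textup{(\arabic*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\norm[1]{\lVert #1 \rVert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\VN}{VN}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\alg}{alg}

\title[Uniform ergodicity without a compactness hypothesis]{Uniformly ergodic measures without a compactness hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
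\keywords{uniformly ergodic measure, convolution operator, isolated spectral value, Riesz idempotent, Plancherel trace, totally disconnected group}
\subjclass[2020]{Primary 43A05; Secondary 22D05, 43A10, 46L10, 47A35}

\begin{document}

\begin{abstract}
Let $\mu$ be a probability measure on a locally compact group $G$, and let $H_\mu$ be the closed subgroup generated by its support. Galindo, Jord\'a and Rodr\'iguez-Arenas proved that convolution by $\mu$ is uniformly mean ergodic on $L_1(G)$ exactly when $H_\mu$ is compact and $1$ is isolated in the spectrum of $\mu$.

We show that the spectral condition already forces compactness for every spread-out measure on an arbitrary locally compact group. It does so for \emph{every} probability measure when $G$ is discrete, Lie, almost connected, solvable, SIN or linear over a local field, and whenever $G/G_0$ is elementary of finite decomposition rank. In all these cases $\mu$ is uniformly ergodic if and only if it is adapted and $1$ is isolated in its spectrum. No symmetry, normality or moment condition is imposed. We also treat convergence of powers, complex contractive measures and the spaces $L_p(G)$.
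\end{abstract}

\maketitle

\section{Introduction}

The random walk driven by a probability measure $\mu$ on a locally compact group $G$ acts on densities through the operator $\lambda_1(\mu)f=\mu\ast f$, $f\in L_1(G)$. The measure is called \emph{uniformly ergodic} when the Ces\`aro means of this operator, restricted to the functions of integral zero, tend to $0$ in norm. Write $H_\mu$ for the closed subgroup generated by the support of $\mu$, and $\underline{\mu}$ for $\mu$ regarded as a measure on $H_\mu$. One calls $\mu$ \emph{adapted} if $H_\mu=G$, and \emph{spread-out} if one of its convolution powers is not singular with respect to Haar measure. The result that we set out to improve is due to Galindo, Jord\'a and Rodr\'iguez-Arenas.

\begin{theorem}[Corollary 3.3 and Theorems 5.10 and 5.11 of \cite{GJR}]\label{GJR}
Let $\mu$ be a probability measure on a locally compact group $G$. The following are equivalent:
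\begin{enumerate}
\item $\lambda_1(\mu)$ is uniformly mean ergodic.
\item $H_\mu$ is compact and $\underline{\mu}$ is spread-out.
\item $H_\mu$ is compact and $1$ is isolated in the spectrum $\sigma(\mu)$.
\end{enumerate}
The measure $\mu$ is uniformly ergodic precisely when it is adapted and these conditions hold.
\end{theorem}

Condition (3) is only partly spectral, and one would like to delete compactness from it. This is done for abelian groups in \cite[Corollary 5.13]{GJR}. It can also be done when $\mu$ commutes with its adjoint, the setting of Galindo and Jord\'a \cite{GJ}, because an isolated spectral value of a normal operator is an eigenvalue. Later work deals with commutative algebras: a purely spectral criterion for multipliers of the Fourier algebra is proved in \cite{GJR2}, and Cohen and Lin \cite{CL} study the circle in detail. We know of no earlier result of this kind for arbitrary probability measures even on discrete groups.

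Without normality, general operator theory gives no help. If $V$ is the Volterra operator on $L_2[0,1]$, then $(I+V)^{-1}$ is a contraction with spectrum $\{1\}$ and no nonzero fixed vector. The task is to show that no such operator can occur as the part of a random walk that corresponds to the spectral value $1$.

Our main result, Theorem \ref{main}, shows that compactness can be deleted from (3) in each of the following cases, where $G_0$ is the identity component of $G$.
\begin{itemize}
\item $G$ is arbitrary and $\underline{\mu}$ is spread-out.
\item $\mu$ is arbitrary and $G/G_0$ has \emph{finite depth} (Definition \ref{def:depth}). This covers all discrete, Lie, almost connected, solvable and SIN groups, and all $G$ for which $G/G_0$ is elementary of finite decomposition rank in the sense of Wesolek \cite{We}.
\item $\mu$ is arbitrary and $G$ is a closed subgroup of $\GL_n(F)$, with $F$ a local field.
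\item $H_\mu$ is compactly generated and $H_\mu/(H_\mu)_0$ is elementary.
\end{itemize}
The first case shows that, for an adapted measure on any locally compact group, any two of the conditions ``$G$ is compact'', ``$\mu$ is spread-out'' and ``$1$ is isolated in $\sigma(\mu)$'' imply the third. We do not settle the question for all measures on all groups. Remark \ref{open} describes what is left.

Section 2 collects the tools. In Section 3 we prove a trace inequality that takes the place of the spectral theorem. Section 4 applies it to spread-out measures and to Lie groups, where the weaker assumption that $1$ is isolated in an $L_p$-spectrum is enough. Section 5 deals with singular measures on totally disconnected groups, for which no finite trace is at hand. There we approximate $\mu$ by measures on subgroups that have discrete quotients, and prove estimates that are independent of the quotient. The spectral characterizations follow.

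\section{Preliminaries}

As in \cite{GJR}, groups are taken to be $\sigma$-compact. This is harmless, since a bounded measure lives on an open $\sigma$-compact subgroup. Lie groups may have infinitely many components.

\subsection{Riesz idempotents}
Let $a$ be an element of a unital Banach algebra with $\norm{a}\le 1$. We write $r(a)$ for its spectral radius and $\alg(a)$ for the closure of the polynomials in $a$. We say that $a$ has a \emph{gap of radius} $t>0$ if
\[\sigma(a)\cap\{z\in\C: 0<|z-1|\le t\}=\varnothing .\]
In that case we let $\gamma$ be the circle $|z-1|=t$ and put
\[E(a)=\frac1{2\pi i}\int_\gamma (z-a)^{-1}\,dz,\qquad N(a)=(1-a)E(a).\]
By the holomorphic functional calculus, $E(a)$ is an idempotent commuting with $a$, it is nonzero exactly when $1\in\sigma(a)$, and $r(N(a))=0$. The resolvent has at most a simple pole at $1$ exactly when $N(a)=0$. The uniform ergodic theorem therefore reads as follows.

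\begin{theorem}[Dunford \cite{Du}, Lin \cite{Lin}]\label{DL}
A contraction $T$ on a complex Banach space is uniformly mean ergodic, that is, $\frac1n\sum_{j=1}^nT^j$ converges in norm, if and only if $T$ has a gap and $N(T)=0$.
\end{theorem}

We need three standard stability properties.

\begin{lemma}\label{riesz}
Suppose that $\norm a\le1$ and that $a$ has a gap of radius $t$.
\begin{enumerate}
\item $E(a)\in\alg(a)$.
\item If $\Phi$ is a contractive unital homomorphism of $\alg(a)$ into a Banach algebra, then $\Phi(a)$ has a gap of radius $t$ and $E(\Phi(a))=\Phi(E(a))$.
\item Let $a_n\to a$ with $\norm{a_n}\le1$. For large $n$, the integral $E_n=\frac1{2\pi i}\int_\gamma(z-a_n)^{-1}dz$ defines an idempotent of $\alg(a_n)$. Moreover, $E_n\to E(a)$ and $r((1-a_n)E_n)\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The set $\{0<|z-1|\le t\}$ is connected, misses $\sigma(a)$ and contains $1+t$. Hence it lies in the unbounded component of the resolvent set, where $(z-a)^{-1}\in\alg(a)$. This gives (1) and (2).

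For large $n$ the circle $\gamma$ misses $\sigma(a_n)$, and the resolvents converge uniformly on $\gamma$. The same connectedness argument gives $E_n\in\alg(a_n)$. Finally $(1-a_n)E_n\to N(a)$, and the spectral radius is upper semicontinuous.
\end{proof}

\subsection{Convolution operators and unitary representations}
We denote by $M(G)$ the measure algebra of $G$, by $\theta^n$ the convolution powers of $\theta\in M(G)$, and by $\lambda_p(\theta)$ the operator $f\mapsto\theta\ast f$ on $L_p(G)$. Each $\lambda_p$ is an injective contractive homomorphism, $\lambda_1$ is isometric, and $\sigma(\lambda_1(\theta))=\sigma(\theta)$; see \cite[Section 5]{GJR}. For a continuous unitary representation $\pi$ we put $\pi(\theta)=\int\pi(x)\,d\theta(x)$. The image of $\theta$ under a continuous group homomorphism $q$ is written $q(\theta)$. The map $\theta\mapsto q(\theta)$ is a contractive unital homomorphism, and quotient maps preserve adaptedness.

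If $\mu$ is a probability measure, then $1\in\sigma(\mu)$, because $\theta\mapsto\theta(G)$ is multiplicative. By Lemma \ref{riesz}(2), if $1$ is isolated in $\sigma(\mu)$, then it is also isolated in $\sigma(\underline\mu)$ and in $\sigma(q(\mu))$. We shall use this without further mention.

The identity $\int\norm{\pi(x)\xi-\xi}^2d\mu(x)=2\operatorname{Re}\langle\xi-\pi(\mu)\xi,\xi\rangle$ shows that, for adapted $\mu$,
\begin{equation}\label{fixed}
\pi(\mu)\xi=\xi\quad\Longrightarrow\quad \pi(x)\xi=\xi\ \text{ for all }x\in G.
\end{equation}

The next theorem gathers classical facts. For (1) see \cite{BC} and \cite{Gr}. The first inequality in (2) is Hulanicki's theorem \cite{Gr} and the second is due to Herz \cite{He}.

\begin{theorem}\label{amen}
Let $G$ be a locally compact group and let $1<p<\infty$.
\begin{enumerate}
\item If $\mu$ is an adapted probability measure, then $1\in\sigma(\lambda_p(\mu))$ if and only if $G$ is amenable.
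\item If $G$ is amenable, then $\norm{\pi(\theta)}\le\norm{\lambda_2(\theta)}\le\norm{\lambda_p(\theta)}$ for every $\theta\in M(G)$ and every unitary representation $\pi$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{transfer}
Let $\mu$ be an adapted probability measure on $G$ and let $1\le p<\infty$. Suppose that $1$ is an isolated point of $\sigma(\lambda_p(\mu))$. Then:
\begin{enumerate}
\item $G$ is amenable and unimodular.
\item There is $t>0$ such that $\pi(\mu)$ has a gap of radius $t$ for every unitary representation $\pi$ of $G$.
\item For every quotient map $q\colon G\to Q$, the number $1$ is an isolated point of $\sigma(\lambda_2(q(\mu)))$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $p=1$, Lemma \ref{riesz}(2) shows that $\lambda_2(\mu)$ has a gap and that $E(\lambda_2(\mu))=\lambda_2(E(\mu))\ne0$. So we may assume $p>1$.

By Theorem \ref{amen}, $G$ is amenable and $\lambda_p(\theta)\mapsto\pi(\theta)$ is contractive. Lemma \ref{riesz}(2) gives (2). Statement (3) follows from (2), applied to $\lambda_2\circ q$, and from Theorem \ref{amen}(1), applied to the amenable group $Q$.

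Let $\Delta$ be the modular function. The continuous function $s\mapsto\int\Delta^{is}d\mu$ on $\R$ equals $1$ at $s=0$, and by (2) it omits $\{0<|z-1|\le t\}$. It is therefore constant. By \eqref{fixed}, $\Delta^{is}=1$ for every $s$, so $\Delta=1$.
\end{proof}

\subsection{The Plancherel trace}
Let $\VN(G)$ be the von Neumann algebra generated by the left translations $\lambda_2(x)$, $x\in G$. If $G$ is unimodular, $\VN(G)$ carries a faithful normal semifinite trace $\tau$ such that, with $\norm{S}_\tau=\tau(S^*S)^{1/2}$,
\[\norm{\lambda_2(f)}_\tau=\norm f_2\quad\text{for } f\in L_1(G)\cap L_2(G);\]
see \cite[Section VII.3]{Ta}. One has $\norm{RSR'}_\tau\le\norm R\,\norm S_\tau\norm{R'}$. For a discrete group with counting measure, $\tau(S)=\langle S\delta_e,\delta_e\rangle$.

\subsection{Groups of finite depth}
The following notion is a variant of the finite levels of Wesolek's decomposition rank \cite[Section 4]{We}, arranged to suit the induction in Section 5.

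\begin{definition}\label{def:depth}
A totally disconnected locally compact group has \emph{depth} $0$ if it is compact. It has \emph{depth at most} $k+1$ if each of its compact subsets lies in an open subgroup $H$ that has an open subgroup, normal in $H$, of depth at most $k$.
\end{definition}

The permanence properties below parallel known ones for the decomposition rank. The centralizer argument goes back to \cite{CM}.

\begin{lemma}\label{depth}
Let $G$ be a totally disconnected locally compact group and let $L$ be a closed subgroup.
\begin{enumerate}
\item If $G$ has depth at most $k$, so does $L$.
\item If $L$ is normal of depth at most $k$ and $G/L$ has depth at most $m$, then $G$ has depth at most $k+m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (1) follows by induction, intersecting the subgroups in the definition with $L$. By taking preimages of those subgroups, (2) reduces inductively to the case $m=0$. We prove that case by induction on $k$, the case $k=0$ being clear.

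Let $k\ge1$. A given compact set lies in a compactly generated open subgroup $H$. The group $L'=L\cap H$ is cocompact in $H$, hence compactly generated. So it has an open normal subgroup $O$ of depth at most $k-1$. Choose a compact open subgroup $U$ of $H$ with $U\cap L'\subseteq O$. The group $\bigcap_{u\in U}uOu^{-1}$ contains $U\cap L'$ and is normalized by $UL'$, which has finite index in $H$. Thus $\bigcap_{h\in H}hOh^{-1}$ is open in $L'$, and by (1) we may assume that $O$ is normal in $H$.

Now $\Lambda=L'/O$ is a finitely generated discrete normal subgroup of $H/O$. Its centralizer is therefore open, and contains a compact open subgroup $V$. Since $V$ is normalized by the finite index subgroup $V\Lambda$, the intersection of its conjugates is a compact open normal subgroup of $H/O$. The preimage of this subgroup is open and normal in $H$, and has depth at most $k-1$ by the induction hypothesis.
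\end{proof}

\begin{proposition}\label{examples}
The group $G/G_0$ has finite depth in each of the following cases:
\begin{enumerate}
\item $G$ is discrete, Lie, almost connected, SIN or solvable, or each compact subset of $G$ lies in a compact subgroup.
\item $G/G_0$ is elementary of finite decomposition rank.
\item $G$ is an amenable closed subgroup of $\GL_n(F)$, with $F$ a local field.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) A totally disconnected group has depth at most $1$ if it has a compact open normal subgroup or is a directed union of compact open subgroups. This covers all the cases, abelian groups included, except the solvable one. That one follows from Lemma \ref{depth}(2).

(2) Let $H$ be a compactly generated open subgroup of a nontrivial elementary group of finite rank. The intersection $R$ of the open normal subgroups of $H$ has smaller rank than the ambient group \cite[Section 4]{We}, and $H/R$ has a compact open normal subgroup \cite[Corollary 4.1]{CM}. The claim follows by induction on the rank, using Lemma \ref{depth}(2) with $m=0$.

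(3) By (1) we may assume that $F$ is non-archimedean. We use Furstenberg's lemma \cite[Corollary 3.2.2]{Zi}: a subgroup of $\PGL(W)$ that fixes a probability measure on the projective space of $W$ either is relatively compact or permutes a finite nonempty family of proper nonzero subspaces.

Take a flag $(W_i)$ in $F^n$ of maximal length among those whose stabilizer $G'$ in $G$ has finite index. The group $G'$ is open in $G$ and amenable. By maximality, its image in each $\PGL(W_i/W_{i-1})$ is relatively compact. So $G'$ lies in a closed group of block triangular matrices that is compact modulo the solvable normal subgroup of matrices with scalar diagonal blocks. By Lemma \ref{depth}, first $G'$, then its normal core in $G$, and then $G$ have finite depth.
\end{proof}

\section{The trace of a spectral idempotent}

The next inequality goes back to Fuglede and Kadison \cite{FK}. We include a short proof based on Rota's similarity argument \cite{Ro}.

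\begin{lemma}\label{FK}
If $\varphi$ is a tracial state on a unital $C^*$-algebra, then $|\varphi(a)|\le r(a)$ for every element $a$.
\end{lemma}
\begin{proof}
For $s>r(a)$, let $b\geq 1$ be the square root of $\sum_{j\ge0}s^{-2j}(a^*)^ja^j$. Then $a^*b^2a\le s^2b^2$, so $\norm{bab^{-1}}\le s$. Hence $|\varphi(a)|=|\varphi(bab^{-1})|\le s$.
\end{proof}

It follows that a spectral subspace of finite trace, on which the spectrum is close to $1$, is almost fixed in the mean square sense.

\begin{proposition}\label{trace}
Let $\mu$ be a probability measure on a unimodular group $G$ and put $T=\lambda_2(\mu)$. Let $E\in\VN(G)$ be a nonzero idempotent commuting with $T$, and let $P\in\VN(G)$ be the orthogonal projection onto its range. If $\tau(P)<\infty$, then
\[\int_G\norm{\lambda_2(x)P-P}_\tau^2\,d\mu(x)\le 2\,r\bigl((I-T)E\bigr)\,\tau(P).\]
\end{proposition}
\begin{proof}
We have
\begin{equation}\label{expand}
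\norm{\lambda_2(x)P-P}_\tau^2=2\tau(P)-2\operatorname{Re}\tau(P\lambda_2(x)P).
\end{equation}
The functional $S\mapsto\tau(PSP)$ is bounded and normal, so the integral equals $2\operatorname{Re}\tau(P(I-T)P)$.

The range of $E$ is invariant under $T$. As an operator on this range, $P(I-T)P$ is the restriction of $(I-T)E$, so its spectral radius is at most $r((I-T)E)$. Apply Lemma \ref{FK} to the algebra $P\VN(G)P$ and the state $\tau/\tau(P)$.
\end{proof}

\section{Isolated points in the spectrum of $\lambda_p(\mu)$}

\subsection{Spread-out measures}
For these measures the Riesz idempotent has finite trace, and Proposition \ref{trace} applies directly.

\begin{theorem}\label{spread}
Let $\mu$ be an adapted spread-out probability measure on a locally compact group $G$, and let $1\le p<\infty$. If $1$ is an isolated point of $\sigma(\lambda_p(\mu))$, then $G$ is compact.
\end{theorem}
\begin{proof}
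By Corollary \ref{transfer}, $G$ is unimodular and $1$ is isolated in the spectrum of $T=\lambda_2(\mu)$. Let $X\neq\{0\}$ be the range of $E(T)$ and let $P$ be the orthogonal projection onto $X$.

For some $n$ we can write $\mu^n=f+\theta$ with $f\in L_1(G)$ and $\norm\theta<1$. Fix $b$ with $\norm\theta<b<1$. Since $T|_X$ has spectrum $\{1\}$, its inverse has spectral radius $1$. Hence there is $k\geq 1$ with
\[\norm{T^{nk}\xi}\ge b^k\norm\xi\qquad(\xi\in X).\]
As $L_1(G)$ is an ideal, $\mu^{nk}-\theta^k\in L_1(G)$. So there is a continuous compactly supported function $h$ such that $\varepsilon:=b^k-\norm{\mu^{nk}-h}>0$. Then $\norm{\lambda_2(h)\xi}\ge\varepsilon\norm\xi$ on $X$, which means that $\varepsilon^2P\le P\lambda_2(h)^*\lambda_2(h)P$. Consequently
\[\varepsilon^2\tau(P)\le\norm{\lambda_2(h)P}_\tau^2\le\norm h_2^2<\infty .\]

Since $r(N(T))=0$, Proposition \ref{trace} gives $\lambda_2(x)P=P$ for $\mu$-almost every $x$, and so $TP=P$. By \eqref{fixed}, $L_2(G)$ contains a nonzero translation invariant function. Thus $G$ has finite Haar measure and is compact.
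\end{proof}

\subsection{Lie groups}
We begin with compact groups. For $p=1$ the following lemma is contained in \cite[Theorem 5.5]{GJR}, whose proof also tests the Riesz idempotent on finite dimensional representations.

\begin{lemma}\label{compact}
Let $\mu$ be an adapted probability measure on a compact group $K$, and let $1\le p<\infty$. If $T=\lambda_p(\mu)$ has a gap, then $N(T)=0$ and $E(T)$ has rank one.
\end{lemma}
\begin{proof}
Let $W$ be a finite dimensional left invariant subspace of $L_p(K)$. The contraction $T|_W$ is uniformly mean ergodic, so $N(T)|_W=N(T|_W)=0$. These subspaces have dense union by the Peter--Weyl theorem, whence $N(T)=0$. The range of $E(T)$ is then the space of fixed vectors of $T$.

If $f$ is fixed, so is the continuous function $f\ast h$ for each $h\in C(K)$. By \eqref{fixed} all these functions are constant, and therefore so is $f$.
\end{proof}

Call $G$ \emph{compact-by-Lie} if $G/C$ is a Lie group for some compact normal subgroup $C$. This property passes to closed subgroups. Almost connected groups have it, by the Gleason--Yamabe theorem \cite{MZ}. The proof below reduces to motion groups and uses their standard induced representations, which were applied to ergodicity and mixing in \cite{AG}.

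\begin{theorem}\label{lie}
Let $\mu$ be an adapted probability measure on a compact-by-Lie group $G$, and let $1\le p<\infty$. If $1$ is an isolated point of $\sigma(\lambda_p(\mu))$, then $G$ is compact.
\end{theorem}
\begin{proof}
Suppose that $G$ is not compact. By Corollary \ref{transfer}, $G$ is amenable, and we may replace it by any noncompact quotient and take $p=2$. So let $G$ be a Lie group. Every probability measure on the discrete group $G/G_0$ is spread-out, so $G/G_0$ is finite by Theorem \ref{spread}.

Let $R_0$ be the solvable radical of $G_0$. An amenable connected semisimple Lie group is compact \cite{Gr}, so $G/R_0$ is compact. The groups $R_{j+1}=\overline{[R_j,R_j]}$ are connected, normal in $G$ and eventually trivial. Let $j$ be the last index for which $G/R_j$ is compact. Then $R_j/R_{j+1}\cong\R^d\times\T^m$ with $d\ge1$. After factoring out $R_{j+1}$ and then the torus, the group has a normal subgroup $\R^d$ with compact quotient. Such an extension splits \cite{Iw}. We may thus assume that $G=\R^d\rtimes K$, with $K$ compact and $d\ge1$.

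For $y\in\R^d$ define a unitary representation on $L_2(K)$ by
\[\bigl(\pi_y(v,k)f\bigr)(s)=e^{i\langle y,\,s^{-1}\cdot v\rangle}f(k^{-1}s).\]
By dominated convergence,
\[\norm{\pi_y(\mu)-\pi_0(\mu)}\le\int_G\sup_{s\in K}\bigl|e^{i\langle y,\,s^{-1}\cdot v\rangle}-1\bigr|\,d\mu(v,k)\longrightarrow0\quad\text{as }y\to0.\]
All the operators $\pi_y(\mu)$ have a gap of the same radius, so $E(\pi_y(\mu))\to E(\pi_0(\mu))$ in norm. The operator $\pi_0(\mu)$ is convolution by the image of $\mu$ in $K$, so $E(\pi_0(\mu))$ has rank one by Lemma \ref{compact}. Idempotents at distance less than $1$ have the same rank. Hence $E(\pi_y(\mu))$ has rank one for some $y\ne0$.

Let $f$ span the range of this idempotent. The restriction of $\pi_y(\mu)$ to that line has spectrum $\{1\}$, so $\pi_y(\mu)f=f$. By \eqref{fixed}, $f$ is fixed by $\R^d$. Thus, for almost every $s$ with $f(s)\neq0$, we have $e^{i\langle y,\,s^{-1}\cdot v\rangle}=1$ for all $v\in\Q^d$. This is impossible, because $v\mapsto\langle y,s^{-1}\cdot v\rangle$ is a nonzero linear form.
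\end{proof}

\subsection{A characterization on $L_p(G)$}
The criterion below was obtained in \cite[Theorem B]{GJ} for abelian groups and, more generally, when $\lambda_2(\mu)$ is normal.

\begin{theorem}\label{Lp}
Let $\mu$ be an adapted probability measure on a locally compact group $G$, and let $1\le p<\infty$. Assume that $\mu$ is spread-out or that $G$ is compact-by-Lie. The following are equivalent:
\begin{enumerate}
\item $\lambda_p(\mu)$ is uniformly mean ergodic.
\item $1$ is not an accumulation point of $\sigma(\lambda_p(\mu))$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{DL}, it is enough to show that $N(\lambda_p(\mu))=0$ when $1$ is an isolated point of the spectrum. In that case $G$ is compact, by Theorem \ref{spread} or Theorem \ref{lie}, and Lemma \ref{compact} applies.
\end{proof}

\section{Purely spectral characterization of uniform ergodicity}

For a singular measure the Riesz idempotent may have infinite Plancherel trace. A totally disconnected group may also have no discrete quotient on which to compute a trace. We therefore work with subgroups that carry most of the measure. Restricting $\mu$ to them can turn the point $1$ into a small cluster of spectral values, and the traces involved can tend to zero. The norm of $M(G)$ gives estimates that are insensitive to both effects.

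\subsection{Discrete quotients of large subgroups}
The sets $B_n(s)$ in the next proof are analogues of the symmetry sets of additive combinatorics, and their size is bounded in the same way; see \cite[Chapter 2]{TV}.

\begin{proposition}\label{key}
Let $\mu$ be a probability measure on a locally compact group $G$, with $1$ isolated in $\sigma(\mu)$. Let $G_n$ be closed subgroups with $\mu(G_n)\to1$, and let $q_n\colon G_n\to\Gamma_n$ be continuous homomorphisms onto discrete groups. Then:
\begin{enumerate}
\item $\norm{q_n\bigl(N(\mu)|_{G_n}\bigr)}_1\to0$.
\item There are finite subgroups $F_n\subseteq\Gamma_n$ such that $\mu(q_n^{-1}(F_n))\to1$.
\end{enumerate}
\end{proposition}
\begin{proof}
We discard finitely many $n$ whenever convenient. The probability measures $\mu_n=\mu|_{G_n}/\mu(G_n)$ converge to $\mu$ in norm. Lemma \ref{riesz}(3) gives idempotents $\nu_n\in\alg(\mu_n)\subseteq M(G_n)$ with
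\[\nu_n\to E(\mu),\qquad N_n:=\nu_n-\mu_n\ast\nu_n\to N(\mu),\qquad \rho_n:=r(N_n)\to0 .\]
The integral formula gives $\nu_n(G)=1$. Fix $M\ge1$ with $\norm{\nu_n}\le M$ for all $n$.

Put $\alpha_n=q_n(\mu_n)$ and $\eta_n=q_n(\nu_n)$. Then $\eta_n$ is an idempotent of $\ell_1(\Gamma_n)$ that commutes with $\alpha_n$, and $1\le\norm{\eta_n}_1\le M$. Let $P_n$ be the orthogonal projection onto the range of $\lambda_2(\eta_n)$, and let $d_n=\tau(P_n)\in(0,1]$. Define
\[\psi_n(x)=d_n^{-1/2}\norm{\lambda_2(x)P_n-P_n}_\tau,\qquad B_n(s)=\{x\in\Gamma_n:\psi_n(x)\le s\}.\]
Clearly $\psi_n(e)=0$, $\psi_n(x^{-1})=\psi_n(x)$ and $\psi_n(xy)\le\psi_n(x)+\psi_n(y)$. We fix $s=1/(12M)$ and set $\beta_n=|\eta_n|(\Gamma_n\setminus B_n(s))$.

\emph{Step 1: $\beta_n\to0$.} Homomorphisms do not increase the spectral radius. So Proposition \ref{trace} and the Cauchy--Schwarz inequality give
\begin{equation}\label{mean}
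\int\psi_n\,d\alpha_n\le\sqrt{2\rho_n}.
\end{equation}
By subadditivity and Markov's inequality, $\alpha_n^j(\Gamma_n\setminus B_n(s))\le j\sqrt{2\rho_n}/s$ for all $j\ge0$.

Given $\varepsilon>0$, Lemma \ref{riesz}(1) provides a polynomial $Q(z)=\sum_jc_jz^j$ with $\norm{E(\mu)-Q(\mu)}<\varepsilon$. For large $n$ we have $\norm{\eta_n-Q(\alpha_n)}_1\le\norm{\nu_n-Q(\mu_n)}<\varepsilon$, and hence
\[\beta_n\le\varepsilon+\frac{\sqrt{2\rho_n}}{s}\sum_j j|c_j| .\]
Since $Q$ does not depend on $n$, this proves that $\beta_n\to0$.

\emph{Step 2: for every $x\in\Gamma_n$,}
\begin{equation}\label{l1}
\norm{\delta_x\ast\eta_n-\eta_n}_1\le 3M\psi_n(x)+2\beta_n .
\end{equation}
If $y\in B_n(1)$, then \eqref{expand} shows that the number $\tau(\lambda_2(y)P_n)=(P_n\delta_e)(y^{-1})$ has real part at least $d_n/2$. Since $\norm{P_n\delta_e}_2^2=d_n$, we obtain
\begin{equation}\label{size}
|B_n(1)|\le 4/d_n .
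\end{equation}
On the other hand $\lambda_2(\eta_n)=P_n\lambda_2(\eta_n)$, so
\[\norm{\delta_x\ast\eta_n-\eta_n}_2=\norm{(\lambda_2(x)P_n-P_n)\lambda_2(\eta_n)}_\tau\le M\sqrt{d_n}\,\psi_n(x).\]
The set $B_n(s)\cup xB_n(s)$ has at most $8/d_n$ elements. By the Cauchy--Schwarz inequality, the sum of $|\delta_x\ast\eta_n-\eta_n|$ over this set is at most $\sqrt8M\psi_n(x)$. Note that $d_n$ has cancelled. The sum over the complement is at most $2\beta_n$, and \eqref{l1} follows.

\emph{Step 3: proof of (1).} Integrating \eqref{l1} against $\alpha_n$ and using \eqref{mean}, we get
\[\norm{q_n(N_n)}_1=\norm{\eta_n-\alpha_n\ast\eta_n}_1\le3M\sqrt{2\rho_n}+2\beta_n\longrightarrow0 .\]
As $N_n$ is concentrated on $G_n$, we also have $\norm{N(\mu)|_{G_n}-N_n}\le\norm{N(\mu)-N_n}\to0$. This gives (1).

\emph{Step 4: proof of (2).} Take $n$ so large that $\beta_n<1/6$, and suppose that $2s<\psi_n(x)\le4s$ for some $x$. The first inequality makes $B_n(s)$ and $xB_n(s)$ disjoint, so
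\[\norm{\delta_x\ast\eta_n-\eta_n}_1\ge2\norm{\eta_n}_1-4\beta_n\ge2-4\beta_n .\]
The second inequality and \eqref{l1} bound the same norm by $1+2\beta_n$. This contradicts $\beta_n<1/6$.

Hence $F_n:=B_n(2s)$ equals $B_n(4s)$, and is therefore a subgroup. It is finite by \eqref{size}. By \eqref{mean}, $\alpha_n(F_n)\ge1-\sqrt{2\rho_n}/(2s)$, and so $\mu(q_n^{-1}(F_n))=\mu(G_n)\,\alpha_n(F_n)\to1$.
\end{proof}

\subsection{Descent on the depth}
Statement (2) of Proposition \ref{key} lowers the depth of the subgroups that carry most of $\mu$. Statement (1) finishes the argument once they are compact.

\begin{theorem}\label{descent}
Let $\mu$ be a probability measure on a totally disconnected locally compact group $G$, with $1$ isolated in $\sigma(\mu)$. Suppose that, for some $k\geq 0$, there are closed subgroups $G_n$ of depth at most $k$ with $\mu(G_n)\to1$. Then $\lambda_1(\mu)$ is uniformly mean ergodic and $H_\mu$ is compact.
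\end{theorem}
\begin{proof}
By Theorems \ref{DL} and \ref{GJR} it suffices to prove that $N:=N(\mu)$ vanishes. We use induction on $k$.

Let $k=0$, so that each $G_n$ is profinite. The functions that factor through a finite quotient are dense in $C(G_n)$. Hence there are finite quotients $q_n\colon G_n\to\Gamma_n$ with
\[\norm{q_n(N|_{G_n})}_1\ge|N|(G_n)-1/n .\]
Proposition \ref{key}(1) gives $|N|(G_n)\to0$. We also have $|N|(G\setminus G_n)\to0$, because $N$ is a norm limit of polynomials in $\mu$ and $\mu^j(G_n)\ge\mu(G_n)^j\to1$ for each $j$. Thus $N=0$.

Now let the $G_n$ have depth at most $k+1$. Choose compact sets $C_n\subseteq G_n$ with $\mu(C_n)\to1$. By definition, $C_n$ lies in an open subgroup $H_n$ of $G_n$ that has an open normal subgroup $O_n$ of depth at most $k$. Apply Proposition \ref{key}(2) to the maps $q_n\colon H_n\to H_n/O_n$. It gives closed subgroups $G_n'=q_n^{-1}(F_n)$ with $\mu(G_n')\to1$ and $G_n'/O_n$ finite. By Lemma \ref{depth}(2) each $G_n'$ has depth at most $k$, and the induction hypothesis gives $N=0$.
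\end{proof}

\subsection{The characterizations}
One more lemma lets any point of the unit circle $\T$ play the role of $1$. It is a version for measures of Wielandt's classical argument for matrices.

\begin{lemma}\label{phase}
Let $\theta\in M(G)$ satisfy $\norm\theta\le1$ and $1\in\sigma(\theta)$. Then $|\theta|$ is a probability measure, and there is an isometric isomorphism of $\alg(\theta)$ onto $\alg(|\theta|)$ that sends $\theta$ to $|\theta|$.
\end{lemma}
\begin{proof}
The measure $\omega=(2\delta_e-\theta)^{-1}=\sum_{j\ge0}2^{-j-1}\theta^j$ has $1$ in its spectrum, so $\norm\omega\ge1$. Choose a Borel function $u\colon G\to\T$ with $u\omega=|\omega|$. Then
\[1\le\sum_{j\ge0}2^{-j-1}\int u\,d\theta^j ,\]
and each integral has modulus at most $1$. So each integral equals $1$, and $u\theta^j$ is a probability measure. Since $u\theta^j=|\theta^j|\le|\theta|^j$, we get $u\theta^j=|\theta|^j$ for all $j$. Multiplication by $u$ is the required isomorphism.
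\end{proof}

For the last case of the main theorem we need a structure result.

\begin{theorem}[Caprace and Monod, Theorem A of \cite{CM}]\label{CM}
A compactly generated totally disconnected locally compact group is compact, or has an infinite discrete quotient, or has a cocompact closed normal subgroup with a nondiscrete topologically simple quotient.
\end{theorem}

In the third alternative the simple quotient is compactly generated. This alternative cannot occur in an elementary group, because the class of elementary groups is stable under closed subgroups and quotients and contains no nondiscrete compactly generated topologically simple group \cite{We}.

\begin{theorem}\label{main}
Let $\mu$ be a probability measure on a locally compact group $G$. Assume one of the following:
\begin{itemize}
\item[(a)] $\underline\mu$ is spread-out.
\item[(b)] $G/G_0$ has finite depth.
\item[(c)] $G$ is a closed subgroup of $\GL_n(F)$, with $F$ a local field.
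\item[(d)] $H_\mu$ is compactly generated and $H_\mu/(H_\mu)_0$ is elementary.
\end{itemize}
Then the following are equivalent:
\begin{enumerate}
\item $\lambda_1(\mu)$ is uniformly mean ergodic.
\item $H_\mu$ is compact and $\underline\mu$ is spread-out.
\item $1$ is an isolated point of $\sigma(\mu)$.
\item Some point of $\T$ is an isolated point of $\sigma(\mu)$.
\end{enumerate}
In particular, $\mu$ is uniformly ergodic if and only if it is adapted and $1$ is isolated in $\sigma(\mu)$.
\end{theorem}
\begin{proof}
Clearly (3) implies (4). If $\zeta\in\T$ is isolated in $\sigma(\mu)$, then $1$ is isolated in the spectrum of $\theta=\bar\zeta\mu$. As $|\theta|=\mu$, Lemmas \ref{phase} and \ref{riesz}(2) give (3). In view of Theorem \ref{GJR}, it remains to show that (3) forces $H_\mu$ to be compact.

In case (a), apply Theorem \ref{spread} to $\underline\mu$, with $p=1$.

In case (b), let $q\colon G\to G/G_0$ be the quotient map. Theorem \ref{descent}, with every $G_n$ equal to $G/G_0$, shows that $K=H_{q(\mu)}$ is compact. So $H_\mu$ is a closed subgroup of the almost connected group $q^{-1}(K)$, and is compact-by-Lie. Theorem \ref{lie}, applied to $\underline\mu$, shows that it is compact.

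In case (c), $H_\mu$ is amenable by Corollary \ref{transfer}. By Proposition \ref{examples}(3), case (b) applies to $\underline\mu$.

In case (d), Theorem \ref{spread} shows that every discrete quotient of $H_\mu$ is finite. By Theorem \ref{CM} and the comment after it, $H_\mu/(H_\mu)_0$ is compact. Again case (b) applies to $\underline\mu$.
\end{proof}

Case (a) and Theorem \ref{GJR} give a statement with no restriction on the group.

\begin{corollary}\label{twothree}
Let $\mu$ be an adapted probability measure on a locally compact group $G$. Any two of the following conditions imply the third, and together they are equivalent to the uniform ergodicity of $\mu$:
\begin{enumerate}
\item $G$ is compact.
\item $\mu$ is spread-out.
\item $1$ is an isolated point of $\sigma(\mu)$.
\end{enumerate}
\end{corollary}

Purely atomic measures can also be handled on every group.

\begin{corollary}
Let $\mu$ be a purely atomic probability measure on a locally compact group. Then $1$ is isolated in $\sigma(\mu)$ if and only if the atoms of $\mu$ generate a finite group.
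\end{corollary}
\begin{proof}
Let $\Gamma$ be the group generated by the atoms, with the discrete topology. Then $\alg(\mu)\subseteq\ell_1(\Gamma)$ isometrically. If $1$ is isolated, Lemma \ref{riesz}(2) and Theorem \ref{spread} show that $\Gamma$ is finite. If $\Gamma$ is finite, so is $\sigma(\mu)$.
\end{proof}

\subsection{Complex measures and convergence of powers}
Positivity can be replaced by contractivity. For probability measures on the groups in question, statement (2) below replaces the compactness and aperiodicity conditions of \cite[Theorem 5.18]{GJR} by a condition on the spectrum alone.

\begin{theorem}\label{complex}
Let $G$ be as in \textup{(b)} or \textup{(c)} of Theorem \ref{main}, and let $\theta\in M(G)$ satisfy $\norm\theta\le1$.
\begin{enumerate}
\item $\lambda_1(\theta)$ is uniformly mean ergodic if and only if $1$ is not an accumulation point of $\sigma(\theta)$.
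\item The sequence $(\lambda_1(\theta^n))$ converges in norm if and only if $1$ is not an accumulation point of $\sigma(\theta)$ and $\sigma(\theta)\cap\T\subseteq\{1\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Theorem \ref{DL}, we only need to prove that $N(\theta)=0$ when $1$ is an isolated point of $\sigma(\theta)$. By Lemmas \ref{phase} and \ref{riesz}(2), $1$ is then isolated in $\sigma(|\theta|)$ and $\norm{N(\theta)}=\norm{N(|\theta|)}$. The last norm is zero by Theorems \ref{main} and \ref{DL}.

(2) Assume the spectral conditions and put $\nu=E(\theta)$. By (1), $\theta\ast\nu=\nu$, so $\theta^n=\nu+(\theta-\nu)^n$ for $n\ge1$. The spectrum of $\theta-\nu$ lies in $\{0\}\cup(\sigma(\theta)\setminus\{1\})$, a compact subset of the open unit disc. Hence $\theta^n\to\nu$.

Conversely, suppose that $\theta^n\to\nu$. Then $\nu$ is idempotent and $\theta\ast\nu=\nu\ast\theta=\nu$, so $(\theta-\nu)^n=\theta^n-\nu\to0$. Thus $r(\theta-\nu)<1$, and $\sigma(\theta)\subseteq\{1\}\cup\sigma(\theta-\nu)$ gives both conditions.
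\end{proof}

The next example shows that ``isolated point'' cannot be weakened to ``connected component'' in Theorem \ref{main}. Measures of this type are studied in \cite{BBP}.

\begin{example}
Let the infinite discrete group $G$ be an increasing union of finite subgroups $K_n$. Let $m_n$ be the uniform probability on $K_n$ and put $\mu=\sum_{n\ge1}2^{-n}m_n$. The $m_n$ form a decreasing sequence of commuting idempotents. So a character of the closed unital algebra they generate equals $1$ on an initial segment of the sequence and $0$ on the rest. It follows that $\sigma(\mu)\subseteq\{1-2^{-n}:n\ge0\}\cup\{1\}$. Thus $\{1\}$ is a component of $\sigma(\mu)$, although $H_\mu=G$ is not compact.
\end{example}

\begin{remark}\label{open}
We do not know whether Theorem \ref{main} holds with none of the hypotheses (a)--(d). Suppose that $\mu$ is an adapted probability measure on a noncompact group $G$, with $1$ isolated in $\sigma(\mu)$. By the results above, all powers of $\mu$ are singular, $G$ is amenable and unimodular, every Lie quotient of $G$ is compact, and $G/G_0$ does not have finite depth.

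If $G$ is moreover compactly generated, which is the case when $\mu$ has compact support, then the third alternative of Theorem \ref{CM} holds for $G/G_0$. Such a counterexample would therefore produce a nondiscrete, compactly generated, topologically simple, totally disconnected group that is amenable. As far as we know, no such group has been found.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AG} M. Anoussis and D. Gatzouras, \emph{On mixing and ergodicity in locally compact motion groups}, J. Reine Angew. Math. \textbf{625} (2008), 1--28.

\bibitem{BBP} A. Bendikov, B. Bobikau and C. Pittet, \emph{Spectral properties of a class of random walks on locally finite groups}, arXiv:1102.1952.

\bibitem{BC} C. Berg and J. P. R. Christensen, \emph{Sur la norme des op\'erateurs de convolution}, Invent. Math. \textbf{23} (1974), 173--178.

\bibitem{CM} P.-E. Caprace and N. Monod, \emph{Decomposing locally compact groups into simple pieces}, Math. Proc. Cambridge Philos. Soc. \textbf{150} (2011), 97--128.

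\bibitem{CL} G. Cohen and M. Lin, \emph{Doeblin's condition, $\rho$-mixing and spectra of convolution operators on the circle}, arXiv:2601.17738.

\bibitem{Du} N. Dunford, \emph{Spectral theory. I. Convergence to projections}, Trans. Amer. Math. Soc. \textbf{54} (1943), 185--217.

\bibitem{FK} B. Fuglede and R. V. Kadison, \emph{Determinant theory in finite factors}, Ann. of Math. (2) \textbf{55} (1952), 520--530.

\bibitem{GJ} J. Galindo and E. Jord\'a, \emph{Ergodic properties of convolution operators}, J. Operator Theory \textbf{86} (2021); arXiv:2004.07622.

\bibitem{GJR} J. Galindo, E. Jord\'a and A. Rodr\'iguez-Arenas, \emph{Uniformly ergodic probability measures}, Publ. Mat. \textbf{68} (2024), 593--613.

\bibitem{GJR2} J. Galindo, E. Jord\'a and A. Rodr\'iguez-Arenas, \emph{Positive definite functions as uniformly ergodic multipliers of the Fourier algebra}, arXiv:2411.12122.

\bibitem{Gr} F. P. Greenleaf, \emph{Invariant means on topological groups and their applications}, Van Nostrand, New York, 1969.

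\bibitem{He} C. Herz, \emph{The theory of $p$-spaces with an application to convolution operators}, Trans. Amer. Math. Soc. \textbf{154} (1971), 69--82.

\bibitem{Iw} K. Iwasawa, \emph{On some types of topological groups}, Ann. of Math. (2) \textbf{50} (1949), 507--558.

\bibitem{Lin} M. Lin, \emph{On the uniform ergodic theorem}, Proc. Amer. Math. Soc. \textbf{43} (1974), 337--340.

\bibitem{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, New York, 1955.

\bibitem{Ro} G.-C. Rota, \emph{On models for linear operators}, Comm. Pure Appl. Math. \textbf{13} (1960), 469--472.

\bibitem{Ta} M. Takesaki, \emph{Theory of operator algebras II}, Springer, Berlin, 2003.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, Cambridge, 2006.

\bibitem{We} P. Wesolek, \emph{Elementary totally disconnected locally compact groups}, Proc. Lond. Math. Soc. (3) \textbf{110} (2015), 1387--1434.

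\bibitem{Zi} R. J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, Basel, 1984.

\end{thebibliography}

\end{document}
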